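\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}

\begin{document}

\title{Level curvature distribution beyond random matrix theory:\\
all orders in the inverse conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of level curvatures for T-breaking perturbations of the
orthogonal ensemble is reduced exactly, within the nonlinear sigma-model, to
the statistics of the effective conductivity of a matrix-valued random medium.
Each order of the expansion in the inverse conductance $1/g$ adds one new
function to the shape of the distribution. The leading amplitudes of all these
functions are summed into a ratio of spectral determinants. The complete
$1/g^3$ correction is calculated for an Aharonov-Bohm flux and for a random
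magnetic field. For a non-uniform perturbation the shape changes already in
the order $1/g$, with the same sign in both cases. For a point-like
perturbation the distribution is expressed through the eigenfunction
statistics at arbitrary $g$.
\end{abstract}
\maketitle

Edwards and Thouless [1] proposed to tell extended states from localized ones
by how far the energy levels $E_n$ move when the boundary conditions acquire a
phase $\varphi$. In a T-invariant sample the shift is quadratic in $\varphi$
and is measured by the level curvature
\begin{equation}
K_n=\Delta^{-1}\,\partial^2E_n/\partial\varphi^2\big|_{\varphi=0}.
\end{equation}
Here $\Delta=(\nu L^d)^{-1}$ is the mean level spacing, $\nu$ is the density
of states and $L^d$ is the volume. The scale of $K_n$ is set by the
conductance $g=D/(L^2\Delta)$, where $D$ is the diffusion coefficient.

At $g\to\infty$ random matrix theory (RMT) applies. One has
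$\langle|K|\rangle=2g$, and the curvatures follow the law conjectured in
Ref.~[2] and derived in Refs.~[3,4]:
\begin{equation}
\label{WD}
P_{WD}(k)=\frac{1}{2(1+k^2)^{3/2}},\qquad k=\frac{K}{\langle|K|\rangle}.
\end{equation}
The $1/g$ correction changes only the width [4]. The first change of shape, of
order $1/g^2$, was found by Yurkevich and Kravtsov [5]. They showed that its
sign distinguishes a global perturbation (a flux, case I) from a local one (a
short-range random magnetic field, case II). This was confirmed numerically in
Ref.~[6]. Later work treated the far tail of the Fourier transform of $P(K)$
with exponential accuracy [6--8], and the single-channel ring deep in the
localized regime [9].

To our knowledge, no term of the $1/g$ expansion beyond that of Ref.~[5] has
been obtained. The usual method [10,11] builds an effective action for an
$8\times8$ supermatrix zero mode, and the number of its vertices grows quickly
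with the order.

In this Letter we take the limit $\varphi\to0$ in the full functional
integral, before any expansion. References [7,8] took this limit in the
saddle-point equations, and a related limit for eigenfunction statistics was
used in Ref.~[12]. Our tool is the horospherical parametrization known from
hyperbolic sigma-models [13]. After the limit, the zero mode enters through a
single scalar, and all orders can be treated together.

We first state the results. Consider a periodic sample, put $L=1$, and direct
the flux along the unit vector $\bn$ of the $z$-axis. Sums run over the
non-zero wave vectors. Define the weakly renormalized conductance and the
diffusion propagator by
\begin{equation}
\bar g=g-\frac1\pi\sum_\bq\frac{1}{\bq^2},\qquad
\Pi_\bq=\frac{1}{\pi\bar g\,\bq^2}.
\end{equation}
In case I let $(R_\bq)_{ij}=\delta_{ij}-2q_iq_j/\bq^2$, with $R_0=1$. In case
II let $R_\bq=1$. In both cases $\rho_\bq=(R_\bq)_{zz}$.

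The main result is that, to all orders in $1/g$,
\begin{equation}
\label{all}
P(k)=\sum_{n\ge0}C_n\frac{\partial^n}{\partial a^n}
\left[\frac1aP_{WD}\!\left(\frac ka\right)\right]_{a=1},
\end{equation}
with $C_0=1$, $C_1=0$ and $C_n=O(g^{-n})$. The leading term $C_n^{(0)}$ of
{\it every} coefficient is generated by
\begin{multline}
\label{det}
{\cal D}(t)\equiv\sum_{n\ge0}C_n^{(0)}(-t)^n\\
=\prod_\bq e^{-t\Pi_\bq}
\left[\frac{1+2t\rho_\bq\Pi_\bq}{1+2t(\rho_\bq-1)\Pi_\bq}\right]^{1/2}.
\end{multline}
The product converges for $d<4$. Its $t^2$ term is
$\sum\Pi_\bq^2(1-2\rho_\bq)$. For a hypercube this equals $\sum\Pi_\bq^2$
times $4/d-1$ in case I and times $-1$ in case II, which is the main result of
Ref.~[5].

We also find the complete correction through the third order:
\begin{equation}
\label{dP}
\delta P=C_2\frac{2-11k^2+2k^4}{2(1+k^2)^{7/2}}
-3C_3\frac{2-21k^2+12k^4}{2(1+k^2)^{9/2}},
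\end{equation}
where, up to $O(g^{-4})$,
\begin{align}
C_3={}&-\frac43\sum_\bq\Pi_\bq^3\,(1-3\rho_\bq+3\rho_\bq^2),\label{C3}\\
C_2={}&\sum_\bq\Pi_\bq^2(1-2\rho_\bq)\nonumber\\
&+\sum_\bq\Pi_\bq^3(10\rho_\bq^3-4\rho_\bq^2+8\rho_\bq-6)\nonumber\\
&+{\sum}'\Pi_1\Pi_2\Pi_3
\Big(2\rho_1^2+2\rho_1-4\rho_1\rho_2-\frac{\Omega^2}{3}\Big)\nonumber\\
&-2\sum_{\bq_1,\bq_2}\Pi_1^2\Pi_2\,\rho_1
\big[(R_2R_3R_2)_{zz}-\rho_2\big].\label{C2}
\end{align}
Here an index $i$ stands for $\bq_i$, $\bq_3=-\bq_1-\bq_2$, the prime excludes
$\bq_3=0$, and $\Omega=(R_1R_2+R_2R_3+R_1R_3)_{zz}$. The sums in
Eq.~(\ref{C2}) converge absolutely for $d<3$. For $d\ge3$ the third-order part
of $C_2$ is sensitive to the short-distance cut-off, whereas $C_3$ is finite
for $d<6$.

For a quasi-one-dimensional ring, with $\gamma=\pi\bar g$ and
$\Pi(r)=(r^2-r+\frac16)/2\gamma$, one has $\sum\Pi_\bq^2=1/(720\gamma^2)$ and
$\sum\Pi_\bq^3=\sum'\Pi_1\Pi_2\Pi_3=1/(30240\gamma^3)$. Hence
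\begin{align}
&\text{I:}& C_2&=\frac{1}{240\gamma^2}-\frac{31}{30240\gamma^3},&
C_3&=\frac{-1}{3240\gamma^3},\nonumber\\
&\text{II:}& C_2&=\frac{-1}{720\gamma^2}+\frac{1}{6048\gamma^3},&
C_3&=\frac{-1}{22680\gamma^3}.
\end{align}
On any two-dimensional torus Zagier's identity [14] reads
$\sum'\Pi_1\Pi_2\Pi_3=\sum\Pi_\bq^3+\zeta(3)/(4\pi^2\bar g)^3$. In case II it
gives
\begin{equation}
C_2=-\sum\Pi_\bq^2+5\sum\Pi_\bq^3-\frac{3\zeta(3)}{(4\pi^2\bar g)^3}.
\end{equation}

All our statements are made within the diffusive sigma-model. Equations
(\ref{all})--(\ref{C2}) describe its perturbation series and leave out
instanton contributions. Equations (\ref{exact}) and (\ref{point}) below
involve no expansion in $1/g$.

We turn to the derivation. We start from the representation of Refs.~[5,10]:
\begin{align}
P(K)&\propto\lim_{\varphi\to0}\varphi^2\,{\rm Re}\int{\cal D}Q\,
I_+I_-\,e^{-F},\label{start}\\
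F&=-\frac\pi8\int\Big\{g\tr\big(\nabla Q-\varphi\bn[J,Q]\big)^2\nonumber\\
&\hspace{30mm}+iK\varphi^2\tr\Lambda Q\Big\}.\nonumber
\end{align}
Integrals without a differential are over the sample, and $\tr$ is the
supertrace with bosons counted positively. Further,
$I_\pm=\int\tr P_\pm P_BQ$, where $P_\pm=(1\pm\Lambda)/2$ project onto the
retarded and advanced sectors and $P_B$ onto the bosons. The T-breaking
generator $J$ obeys $J^2=-P_+$. In case II the term linear in $\varphi$ is
dropped.

The matrix $Q$, with $Q^2=1$, acts in a superspace with an
$OSp(2,2|4)$-invariant scalar product $u\cdot u'$. It is symmetric, and $J$ is
antisymmetric, with respect to this product. The algebra below uses only
invariant contractions. Hence the formulas for ordinary matrices apply, with
each dimension replaced by the superdimension.

The first step is a change of variables. Choose null vectors $\ell,\bar\ell$
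with $\ell\cdot\bar\ell=1$, and let $E$ be their orthogonal complement. For
$x\in E$ define the commuting generators
$\hat xu=x(\ell\cdot u)-\ell(x\cdot u)$, and write
\begin{equation}
Q=e^{\hat x}\big(e^\theta|\bar\ell\rangle\langle\bar\ell|+M
+e^{-\theta}|\ell\rangle\langle\ell|\big)e^{-\hat x}.
\end{equation}
Here $M$ acts in $E$, obeys $M^2=1$, and runs over
$OSp(1,1|4)/OSp(1|2)\times OSp(1|2)$. Each of its two eigenspaces has the
superdimension
\[
m=1-2=-1 .
\]
Differentiation gives
\begin{equation}
\label{metric}
-\tr(dQ)^2=2d\theta^2-\tr(dM)^2+4e^\theta dx\cdot M dx .
\end{equation}
Since $x$ has the superdimension $2m=-2$, the invariant measure is
$e^{-\theta}d\theta\,dx\,dM$.

A finite limit in Eq.~(\ref{start}) comes from $e^\theta\sim\varphi^{-2}$.
There $Q\simeq e^\theta|u\rangle\langle u|$, with the null vector
$u(x)=\bar\ell+x-\ell\,(x\cdot x)/2$. Thus $\tr\Lambda Q\simeq he^\theta$,
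where $h=u\cdot\Lambda u$.

The rotation $\varphi J$ shifts $\theta$ and $M$ by $O(\varphi)$, which is
negligible. It shifts $x$ by $\varphi\dot x$, which matters because of the
factor $e^\theta$ in Eq.~(\ref{metric}). At large $\theta$ the velocity is
determined by $Ju=\dot x^a\partial_au+{\rm const}\cdot u$. Squaring this
relation gives $\dot x\cdot\dot x=u\cdot P_+u=h/2$. We therefore put
$\dot x=v\sqrt{h/2}$ with $v\cdot v=1$, and substitute
\[
x(\br)\to x_0+\varphi\sqrt{h/2}\;x(\br),\qquad
e^\theta\to\frac{8e^\theta}{\pi\varphi^2h}.
\]
The new $x$ has zero mean, and $h$ and $v$ are taken at $x_0$. At
$\varphi\to0$ the action becomes
\begin{align}
F&=F_0+2g\int(\nabla x-\bn v)\cdot\sigma(\nabla x-\bn v)-iK\int e^\theta,
\nonumber\\
F_0&=\frac{\pi g}{4}\int\Big[(\nabla\theta)^2-\tfrac12\tr(\nabla M)^2\Big],
\qquad\sigma=e^\theta M. \label{lim}
\end{align}
In case II the cross term between $\nabla x$ and $v$ is absent.

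Each of $I_\pm$ becomes $\varphi^{-2}\int e^\theta$ times a function of $x_0$.
The variable $x_0$ labels a null direction, that is, a point of a compact
manifold. Apart from overall factors it enters only through $v$. All unit
vectors $v$ are equivalent because $dM$ is invariant. The $x_0$ integral is
therefore a constant.

Now write $\theta\to\theta_0+\theta(\br)$ with $\int\theta=0$, and let
$Z=\int e^\theta$. If space is divided into ${\cal N}$ cells, the measure
contains $(\varphi^2e^{-\theta_0})^{\cal N}$. The ${\cal N}-1$ Gaussian modes
of $x$ supply the power $1-{\cal N}$ of the same factor. Together with
$\varphi^2I_+I_-$, all powers of $\varphi$ cancel. What remains is
$e^{\theta_0}Z^2d\theta_0\propto Z\,dt$, where $t=2ge^{\theta_0}Z$.

The $x$ integral replaces the second term of $F$ by its stationary value $tY$,
where
\begin{equation}
\label{Y}
Y=\frac{v\cdot\sigma_{\rm eff}\,v}{Z}.
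\end{equation}
In case I, $\sigma_{\rm eff}$ is the effective conductivity along $z$ of a
medium with the local matrix conductivity $\sigma(\br)$. In case II it is the
spatial mean $\int\sigma$. Thus $P(K)$ is proportional to
${\rm Re}\int_0^\infty dt\,e^{iKt/2g}\langle e^{-tY}\rangle_*$, or
\begin{equation}
\label{exact}
\chi(t)\equiv\big\langle e^{iKt/2g}\big\rangle
=\big\langle e^{-|t|Y}\big\rangle_* .
\end{equation}
The average $\langle\dots\rangle_*$ is over $\theta(\br)$ and $M(\br)$ with
the weight
\begin{equation}
\label{weight}
Z\,e^{-F_0}\,\big[{\rm sdet}'(-\nabla\sigma\nabla)\big]^{-1/2}.
\end{equation}
The prime omits the constant mode, and the normalization is fixed by
$\chi(+0)=1$. From now on $t>0$.

The second step is the integration over the zero mode $M_0$ of $M$. In the
frame where $M_0={\rm diag}(1,-1)$, the form $\sigma$ is the symmetric matrix
\begin{equation}
\sigma=e^\xi,\quad\xi=\theta+X,\quad
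X=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\quad\int B=0 .
\end{equation}
In this frame $v$ has components $w_\pm$ with $w_\pm^2=(c\pm1)/2$, where
$c=v\cdot M_0v$. The weight (\ref{weight}) is invariant, so the average over
$\theta$ and $B$ depends on $M_0$ only through $c$.

Without these fields $Y=c$, and $\chi$ reduces to
$\chi_0=\int dM_0\,e^{-tc}$. Expanding $we^Xw$ to second order in a constant
$B$ shows that, on the manifold of $M_0$, $({\rm grad}\,c)^2=c^2-1$ and the
Laplacian of $c$ is $mc$. The function $e^{-tc}$ decays along the only
non-compact direction, so the integral of its Laplacian vanishes. For $m=-1$
this gives
\begin{equation}
\label{bessel}
t^2\chi_0=t^2\chi_0''-t\chi_0'={\sf D}({\sf D}-2)\chi_0,\qquad
{\sf D}=t\partial_t .
\end{equation}
The decaying solution is $\chi_0=t{\sf K}_1(t)$, where ${\sf K}_1$ is the
Macdonald function. This is the Fourier transform of Eq.~(\ref{WD}).

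The third step is the expansion in $\theta$ and $B$. Each of their components
has the propagator $s_\bq=2/(\pi g\bq^2)$. We use dimensional regularization,
in which $\delta(\br=0)=0$ and $\sum_{\bq\ne0}1=-1$.

Solving for $x$ gives
$\sigma_{\rm eff}=1+\int\delta\sigma(1+\Gamma\delta\sigma)^{-1}$, where
$\delta\sigma=\sigma-1$ and $\Gamma=(1-R)/2$. Case II is included, with
$\Gamma=0$. Here and below the $zz$ element is implied. Equivalently,
\begin{align}
\sigma_{\rm eff}={}&1+2\int\big[\coth(\xi/2)-R\big]^{-1}\nonumber\\
={}&1+\int\Big[\frac{\xi R\xi}{2}+\frac{\xi R\xi R\xi}{4}-\frac{\xi^3}{12}
+\frac{\xi R\xi R\xi R\xi}{8}\nonumber\\
&\qquad\quad-\frac{\xi^3R\xi+\xi R\xi^3}{24}+\dots\Big].\label{seff}
\end{align}
Thus $Y=c+Y_2+Y_3+\dots$, where $Y_j$ has degree $j$ in the fields. There is
no linear term.

For each real mode $\bq$, $2Y_2$ is a quadratic form $\hat y_\bq$. On $\theta$
and the component of $B$ along $w_+\otimes w_-$ it is
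\begin{equation}
\label{y}
\begin{pmatrix}(\rho-1)c&\rho\sqrt{c^2-1}\\ \rho\sqrt{c^2-1}&\rho c
\end{pmatrix}.
\end{equation}
Its other non-zero eigenvalues are $\rho(c\pm1)/2$, each with the multiplicity
$m-1=-2$.

We can now derive Eqs.~(\ref{all}) and (\ref{det}). Since $Y-c$ starts at
second order, $\langle(Y-c)^j\rangle=O(g^{-j})$. In every order this moment is
a homogeneous polynomial of degree $j$ in $w_+^2$ and $w_-^2$. It is symmetric
under their exchange, and $w_+^2-w_-^2=1$. Hence it is a combination of the
powers $c^{j-2i}$.

In the expansion of $e^{-tY}$ about $e^{-tc}$, the $M_0$ integral turns
$(-t)^jc^{j-2i}$ into $t^j\chi_0^{(j-2i)}$. By Eq.~(\ref{bessel}) and
$t^2{\sf D}=({\sf D}-2)t^2$, this is a monic polynomial of degree $j$ in
${\sf D}$, applied to $\chi_0$. So $\chi$ is a series in
$t^n\chi_0^{(n)}=\partial_a^n\chi_0(at)|_{a=1}$ with coefficients $O(g^{-n})$.
Only the terms $n=0,1$ contribute to $\langle|K|\rangle$. Rescaling $K$ by
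$\langle|K|\rangle/2g=1+O(1/g)$ therefore removes the term $n=1$ and preserves
the orders of the others. This is Eq.~(\ref{all}).

The polynomials are monic for every $i$. Hence, before the rescaling, the
leading part of the $n$th coefficient is the Gaussian average
$\langle Y_2^n\rangle/n!$ at $c=1$. At $c=1$ the form $\hat y$ has the
eigenvalue $\rho-1$ with multiplicity $1$ and the eigenvalue $\rho$ with
multiplicity $-1$. It follows that
\[
\langle e^{-tY_2}\rangle=\prod_\bq
\left[\frac{1+t\rho_\bq s_\bq}{1+t(\rho_\bq-1)s_\bq}\right]^{1/2}.
\]
The rescaling subtracts the mean $\langle Y_2\rangle=-\frac12\sum s_\bq$. With
$s_\bq\simeq2\Pi_\bq$ we obtain Eq.~(\ref{det}).

For the third order we need the cumulants $\kappa_n(c)$ of $Y$. Their Gaussian
parts are $\frac12(n-1)!\sum s^n\tr\hat y^n$, that is,
\begin{align}
\kappa_1&=\mu c,\qquad\mu=1-\tfrac12\sum s=\bar g/g,\nonumber\\
\kappa_2&=\tfrac12\sum s^2\big[(3\rho^2-2\rho+1)c^2-3\rho^2\big],\nonumber\\
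\kappa_3&=\sum s^3\big(\tfrac{15}{2}\rho^3-6\rho^2+3\rho-1\big)c^3+\beta c,
\label{cum}
\end{align}
where $\beta=\sum s^3(3\rho^2-\frac{15}2\rho^3)$. We insert them into
$\int dM_0\exp(-t\kappa_1+t^2\kappa_2/2-t^3\kappa_3/6)$. We then use
Eq.~(\ref{bessel}) and its consequence
$t^3\chi_0'=t^3\chi_0'''-t^2\chi_0''+t\chi_0'$. Up to $O(g^{-4})$,
\begin{equation}
\label{CC}
C_3=\frac{\kappa_3(1)}{6},\qquad
C_2=\frac{\kappa_2(1)}{2\mu^2}-\frac\beta6 .
\end{equation}
The first relation is Eq.~(\ref{C3}). In the second, the Gaussian part of
$\kappa_2$ gives the first line of Eq.~(\ref{C2}). It remains to find the
$O(g^{-3})$ part $\delta\kappa_2$ at the single point $c=1$.

At $c=1$ we take $w$ to be the first basis vector. Let $b$ be the first row of
$B$, and let $T_\bq$ and $U_\bq$ be the propagators of $\theta$ and $b$. Then
\[
Y_2=\tfrac12\sum\big[(\rho-1)|\theta_\bq|^2+\rho|b_\bq|^2\big].
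\]
An insertion of $\lambda Y_2$ into the exponent changes the propagators by
\begin{equation}
\label{var}
\delta T=\lambda(\rho-1)s^2,\qquad\delta U=\lambda\rho s^2 .
\end{equation}
We abbreviate $S_{nl}=\sum s^n\rho^l$ and $[f]=\sum's_1s_2s_3f$. Since $F_0$
has no cubic vertex, there are four contributions to $\delta\kappa_2$.

(a) Corrections to the propagators. The quartic part of $F_0$ is
\begin{multline*}
F_4=\frac{\pi g}{96}\int\big(\|B\nabla B^T-\nabla B\,B^T\|^2\\
+\|B^T\nabla B-\nabla B^TB\|^2\big).
\end{multline*}
One self-contraction turns it into
$\frac{m-1}{12}\int(\frac{\pi g}{2}S_{10}\|\nabla B\|^2-\|B\|^2)$. The
constraint $\int B=0$ brings the Faddeev-Popov factor [15]
${\rm sdet}(1+\frac1{12}\int{\rm ad}_X^2)$, which adds
$-\frac{m-1}{6}\int\|B\|^2$ to the action. The factor $Z$ adds
$-\frac12\int\theta^2$. The determinant in Eq.~(\ref{weight}) adds
$\frac12\sum j_\bq(m|\theta_\bq|^2+\|B_\bq\|^2)$, where
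\[
j_\bq=-1-\sum_{\bq'\ne0,-\bq}
\frac{[\bq'\cdot(\bq+\bq')]^2}{\bq'^2(\bq+\bq')^2}.
\]
Using $2\bq'\cdot(\bq+\bq')=\bq'^2+(\bq+\bq')^2-\bq^2$, we find
\[
\eta_\bq\equiv s_\bq^2(j_\bq+1)=\frac{s_\bq^2+S_{10}s_\bq}{2}
-\frac14\sum_{\bq'\ne0,-\bq}s_{\bq'}s_{\bq+\bq'} .
\]
Altogether $T=s+\eta$ and $U=s-\eta+S_{10}s/3$. Substitution into
$\frac12\sum[(\rho-1)^2T^2-\rho^2U^2]$ gives
\begin{equation}
\delta\kappa_2^{(a)}=\sum s\eta\,(2\rho^2-2\rho+1)-\tfrac13S_{10}S_{22}.
\end{equation}

(b) The vertex $F_4$ joined to both factors $Y_2$. The part of
$\langle F_4\rangle$ bilinear in $\delta U$ is
$\frac{\pi g}{48}m(m-1)\sum\delta U\sum\bq^2\delta U$. By Eq.~(\ref{var}) it
equals $\lambda^2S_{11}S_{21}/12$, so
\begin{equation}
\delta\kappa_2^{(b)}=-\tfrac16S_{11}S_{21}.
\end{equation}

(c) The square of $Y_3$. After symmetrization, Eqs.~(\ref{Y}) and (\ref{seff})
give
\[
Y_3={\sum}'\Big(\frac{\Omega-3}{12}\,\theta_1\theta_2\theta_3
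+\frac{\Omega-1}{4}\,\theta_1\,b_2\cdot b_3\Big).
\]
Self-contractions vanish because no field has a zero mode. Hence
\begin{equation}
\delta\kappa_2^{(c)}=\Big[\frac{(\Omega-3)^2}{24}+m\frac{(\Omega-1)^2}{8}\Big]
=\frac{[3-\Omega^2]}{12}.
\end{equation}

(d) The cross term $2\langle Y_2Y_4\rangle_c$. It is twice the
$\lambda$-derivative of $\langle Y_4\rangle$ under the variation (\ref{var}).
With $Z_n=\int\theta^n/n!$, the term $Y_4$ is the quartic part of
Eq.~(\ref{seff}) minus $Z_4+Z_2Y_2$. We have
\begin{align*}
\langle Z_4\rangle&=\tfrac18\Big(\sum T\Big)^2,\\
\langle Z_2Y_2\rangle&=\tfrac14\sum T\sum\{(\rho-1)T-\rho U\}
+\tfrac12\sum(\rho-1)T^2 .
\end{align*}
In the $11$ element of $\xi\xi\xi\xi$, let $\bq$ be the momentum of the line
that contains the first factor, and $\bq'$ that of the other line. The three
pairings give
\begin{align*}
(12)(34):&\quad(T-U)(T'-U'),\\
(14)(23):&\quad TT'-TU'-UT'-UU'+2Us',\\
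(13)(24):&\quad TT'-TU'-UT'-UU'.
\end{align*}
At $T=U=s$ their values are $0$, $0$ and $-2ss'$. Their first variations are
$0$, $-2s\,\delta U'$ and $-2(s\,\delta U'+s'\delta U)$. In
$\xi R\xi R\xi R\xi$ the last two pairings carry the factors
$R_\bq R_{\bq+\bq'}R_\bq$ and $R_\bq R_{\bq+\bq'}R_{\bq'}$. In $\xi R\xi^3$
every pairing carries $\rho_\bq$, and $\xi^3R\xi$ gives the same result.
Therefore
\begin{align}
\delta\kappa_2^{(d)}={}&-\tfrac12\Xi-\Xi'+\tfrac23S_{11}S_{21}
+\tfrac13S_{10}S_{22}\nonumber\\
&+S_{10}\big(S_{21}-\tfrac12S_{20}\big)-2\sum s^3(\rho-1)^2,
\end{align}
where
\begin{align*}
\Xi&=\sum_{\bq_1,\bq_2}s_1^2s_2\,\rho_1(R_2R_3R_2)_{zz},\\
\Xi'&=\sum_{\bq_1,\bq_2}s_1^2s_2\,\rho_1(R_1R_3R_2)_{zz}.
\end{align*}

The last sum can be simplified. In case I with $\bq_3\ne0$, the product
$R_1R_3R_2$ of three coplanar reflections is itself a reflection, and
\[
(R_1R_3R_2)_{zz}=1-\frac{2(\bq_1^2q_{2z}+\bq_2^2q_{1z})^2}
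{\bq_1^2\bq_2^2\bq_3^2}.
\]
Expand the square and symmetrize the cross term in $2\leftrightarrow3$, which
replaces $2q_{2z}$ by $-q_{1z}$. Adding the term with $\bq_3=0$, we get
\[
\Xi'=S_{10}S_{22}-S_{32}+S_{31}+[\rho_1\rho_2-\rho_1^2].
\]
This formula also holds in case II. In the sum of the four contributions all
terms containing $S_{10}$ cancel, and
\begin{align}
\delta\kappa_2={}&\sum s^3\big(2\rho-\tfrac32\big)
+\Big[\frac{\rho_1^2+\rho_1}{2}-\rho_1\rho_2-\frac{\Omega^2}{12}\Big]
\nonumber\\
&-\tfrac12(\Xi-S_{11}S_{21}).
\end{align}
Equation (\ref{CC}), with $s\simeq2\Pi$, now yields Eq.~(\ref{C2}).

The cancellation of $S_{10}$ is a test of the calculation. It means that the
two-dimensional logarithm enters the shape only through $\bar g$, so
one-parameter scaling holds in the third order.

The mean curvature provides a second test. The same contractions give the
second-order part of $\mu$:
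\begin{align*}
\delta\mu={}&-\tfrac14\sum_{\bq_1,\bq_2}s_1s_2(R_1R_3R_2)_{zz}
+\tfrac18S_{10}^2\\
&+\tfrac12\sum\{(2\rho-1)\eta-(\rho-1)s^2\}.
\end{align*}
For a hypercube we may replace $zz$ elements by traces divided by $d$. Then
$\delta\mu=(\frac32-\frac4d)\sum\Pi^2$ in case I, and
$\delta\mu=\frac32\sum\Pi^2$ in case II. The $c$-independent term of
$\kappa_2$ adds $3\sum\Pi^2\rho^2$ to $\langle|K|\rangle/2g$. Thus
$\langle|K|\rangle=2\bar g(1+A\sum\Pi^2)$, with $A=\frac92$ in case II and
\[
A=\tfrac92-\tfrac{16}{d}+12\,\overline{q_z^4/|\bq|^4}
\]
in case I. The bar denotes the mean with the weight $\Pi_\bq^2$. These are the
values found by a different method in Ref.~[5], where that mean is replaced by
its isotropic value $3/[d(d+2)]$.

The derivation of Eq.~(\ref{exact}) did not use the uniformity of the
perturbation. Let its strength have a profile $W(\br)$, with $\int W=1$, in a
sample of any shape. For a vector potential, $W\propto{\bf A}^2$ in the gauge
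where ${\bf A}$ is divergence-free and tangent to the boundary. Up to the
overall scale of $K$, the quantity $Y$ now has the linear term
\[
Y_1=\int(W-1)\big(c\,\theta+2w_+Bw_-\big).
\]
Its variance is $2(2c^2-1)\int\!\!\int W\Pi W$, where $\Pi(\br,\br')$ is the
diffusion propagator of the sample without the zero mode. Equation
(\ref{bessel}) then shows that $\delta P$ is given by the first term of
Eq.~(\ref{dP}), with
\begin{equation}
\label{nonuni}
C_2=\int\!\!\int W(\br)\Pi(\br,\br')W(\br')+O(g^{-2}).
\end{equation}
The integral is of order $1/g$ and is positive unless $W$ is constant. So the
absence of a $1/g$ correction [4] and the sign rule of Ref.~[5] are both
special to uniform perturbations. For example, a disc of radius $r_D$ in a
uniform magnetic field has $W=2r^2/r_D^2$, which gives
$C_2=1/(48\pi^2\nu D)$.

If a local perturbation is confined to a region around $\br_0$ in which $Q$ is
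constant, no expansion is needed. In that case $Y=y\;v\cdot M(\br_0)v$, where
$y=e^{\theta(\br_0)}/Z$. Choosing $M(\br_0)$ as the zero mode gives
$\chi(t)=\langle\chi_0(yt)\rangle_*$. Hence, at any $g$ and $d$,
\begin{equation}
\label{point}
P(K)=\Big\langle\frac{1}{yK_0}P_{WD}\Big(\frac{K}{yK_0}\Big)\Big\rangle_* ,
\end{equation}
where $K_0$ is the RMT value of $\langle|K|\rangle$.

The variable $y$ is the smooth envelope of the eigenfunction intensity. To see
this, recall that the $l$th moment of the intensity is obtained at $\varphi=0$
from $l$ insertions of $Q(\br_0)$, with a vanishing level broadening
$\epsilon$ [12]. The $\theta_0$ integral is then
\[
\int d\theta_0\,e^{(l-1)\theta_0+l\theta(\br_0)}
\exp(-\epsilon e^{\theta_0}Z)\propto Zy^l .
\]
The remaining constant is fixed by the Porter-Thomas limit, so
$\langle(L^d\psi^2)^l\rangle=(2l-1)!!\,\langle y^l\rangle_*$. In a homogeneous
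sample it follows that $\langle|K|\rangle=K_0$ exactly, and that
\[
P(K)\to\frac{K_0^2\,L^{2d}\langle\psi^4\rangle}{6|K|^3},\qquad|K|\to\infty .
\]
The tail thus measures the inverse participation ratio in the metal, at the
mobility edge and in the insulator.

Finally, we discuss Eq.~(\ref{det}). For $t\gg1$ one has
$t^n\chi_0^{(n)}\simeq(-t)^n\chi_0$. The terms of relative order $(t/g)^n$ in
the Fourier transform of $P(k)$ therefore sum to $t{\sf K}_1(t){\cal D}(t)$.
This is the counterpart, for curvatures, of the spectral determinant formula
of Andreev and Altshuler for level correlations [16]. For a ring, with
$\tau=t/2\pi\bar g$,
\begin{equation}
{\cal D}_{\rm I}=e^{-\tau/6}\frac{\sqrt2\,\sin\sqrt\tau}{\sin\sqrt{2\tau}},
\qquad
{\cal D}_{\rm II}=e^{-\tau/6}\frac{\sinh\sqrt\tau}{\sqrt\tau}.
\end{equation}
The first pole of ${\cal D}_{\rm I}$ lies at $t/2\bar g=\pi^3/2$. This is
exactly the point at which Kanzieper and Kravtsov [8] found that an
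inhomogeneous saddle point takes over. Below it, ${\cal D}_{\rm I}$ supplies
the prefactor that lies beyond their exponential accuracy. The function
${\cal D}_{\rm II}$ is regular for all $t>0$, in agreement with the absence of
instantons for local perturbations [6].

Note also that $1-3\rho+3\rho^2>0$, so $C_3$ is negative in both cases and in
every dimension $d<6$. The zero of $4/d-1$ at $d=4$, stressed in Ref.~[5],
belongs to the second order alone and does not restore the RMT shape.

In summary, the level curvature distribution is governed by the effective
conductivity of a random medium, Eq.~(\ref{exact}). This representation fixes
the form of the $1/g$ expansion to all orders, sums its leading terms, and
gives the full $1/g^3$ correction for global and local perturbations. It also
shows that a non-uniform perturbation changes the shape in the order $1/g$,
and that a point-like one probes the eigenfunction statistics at any
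conductance.

\end{document}
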